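\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\ve}{\varepsilon}

\begin{document}

\centerline{\LARGE\bf Range and asymptotics of the entropy ratio}
\medskip
\centerline{\LARGE\bf for infinite sequences}

\vskip .3in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:}
The word entropy $E_W(f)$ of a function $f$ is the supremum of the entropies of the infinite words whose complexity function is at most $f$. Mauduit and Moreira proved that, for increasing submultiplicative functions with $f(n)\ge n+1$, the ratio of $E_W(f)$ to the exponential growth rate $h$ of $f$ has infimum $\frac12$. We show that for every real $d\ge1$, under the condition $f(n)\ge(n+1)^d$, the set of values of this ratio is exactly $(\frac d{d+1},1]$. We also estimate the least ratio for given $h$. In the original case $d=1$ we determine it up to $O(\sqrt h)$. This gives its full expansion in powers of $1/\log(1/h)$, which begins with $\frac12+\kappa/\log(1/h)$ for an explicit constant $\kappa\approx0.704$.

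\section{Notations}

Fix an integer $q\ge2$ and the alphabet $A=\{0,\dots,q-1\}$. For $w\in A^\N$, let $L(w)$ be the set of factors of $w$ and $p_w(n)$ the number of those of length $n$. The function $p_w$ is submultiplicative, and the entropy of $w$ is $E(w)=\lim\frac1n\log p_w(n)$. By the theorem of Morse and Hedlund, $p_w$ is strictly increasing unless $w$ is ultimately periodic (see [Lot02]).

For $f:\N\to\R^+$, let $W(f)$ be the set of $w\in A^\N$ such that $p_w(n)\le f(n)$ for all $n$, and let $\sL_n(f)$ be the set of factors of length $n$ of the words of $W(f)$. Following [MM17] and [MM18], put
$$E_0(f)=\liminf_{n\to\infty}\frac{\log f(n)}n,\qquad E_W(f)=\sup_{w\in W(f)}E(w),\qquad \rho(f)=\frac{E_W(f)}{E_0(f)}.$$
The number $\rho(f)\le1$ is the {\it entropy ratio} of $f$. Theorem 2.3 of [MM17] states that
\begin{equation}\label{var}
E_W(f)=\lim_{n\to\infty}\tfrac1n\log|\sL_n(f)|.
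\end{equation}

We write $x_+=\max\{x,0\}$. Throughout, $d\ge1$ and $h>0$ are real numbers, and
$$\tau=\frac d{d+1},\qquad H=\log\frac1h,\qquad F_{d,h}(n)=\max\{(n+1)^d,e^{hn}\}.$$
The constants implied by $O$, $\ll$ and $\asymp$ depend at most on $d$ and $q$. Asymptotic statements involving $h$ refer to $h\to0$.

\section{Presentation of the results}

\begin{definition}
A function $f:\N\to\R^+$ satisfies the conditions $(\sC^*_d)$ if $0<E_0(f)\le\log q$ and, for all $n,n'\in\N$,
$$f(n+1)>f(n)\ge(n+1)^d\qquad\text{and}\qquad f(n+n')\le f(n)f(n').$$
\end{definition}

\begin{remark}
For $d=1$ these are the conditions $(\sC^*)$ of [MM17]. The inequality $E_0(f)\le\log q$ only says that the alphabet is large enough, and it holds whenever $q\ge f(1)$. Some such convention is needed because $E_W(f)\le\log q$. In [MM18] the alphabet is enlarged when necessary.
\end{remark}

Mauduit and Moreira [MM18] proved that $\rho(f)>\frac12$ under $(\sC_1^*)$ and that $\frac12$ is the infimum. Ferenczi, Mauduit and Moreira [FMM18] used this bound in an algorithm that approximates $E_W(f)$. We know of no later improvement of it. The characterization of complexity functions by Greenfeld, Moreira and Zelmanov [GMZ24] holds up to a linear change of the variable, which does not preserve entropy.

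Our first result extends the theorem of [MM18] to all real exponents and gives the whole range of the ratio.

\begin{theorem}\label{main}
For every real number $d\ge1$,
$$\{\rho(f):\ f\text{ satisfies }(\sC_d^*)\}=\Big(\frac d{d+1},\,1\Big].$$
\end{theorem}

One can ask more precisely for the best lower bound when $E_0(f)=h$ is given. By Fekete's lemma, a function satisfying $(\sC_d^*)$ with $E_0(f)=h$ is at least $F_{d,h}$, and $F_{d,h}$ is itself such a function. The best bound is therefore
$$\rho_d(h)=\min\{\rho(f):\ f\text{ satisfies }(\sC_d^*),\ E_0(f)=h\}=E_W(F_{d,h})/h.$$

\begin{theorem}\label{second}
For every real number $d\ge1$,
$$\rho_d(h)=\frac d{d+1}+\frac{d-1}{(d+1)^2}\,\frac{\log H}H+O\Big(\frac1H\Big).$$
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $\varphi(n)\ge n+1$ for all $n$, that $\log\varphi(n)=o(n)$, and that $\log\varphi(n)/\log n\to d\in[1,\infty]$. Then the entropy ratio of $n\mapsto\max\{\varphi(n),e^{hn}\}$ tends to $d/(d+1)$ as $h\to0$ (to $1$ if $d=\infty$).
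\end{corollary}

We do not determine the term of order $1/H$ when $d>1$. For $d=1$, the setting of [MM18], we obtain all the terms. For $u>0$ put $v=2-2u/(e^u-1)$. Then $0<v<u$, and $v$ increases with $u$. Hence
$$\sigma=\frac{\log u-\log v}{u-v}=\int_0^1\frac{dt}{tu+(1-t)v}$$
decreases from $\infty$ to $0$ with negative derivative, and $u,v$ are analytic functions of $\sigma$. For $0<\sigma<1$ define
$$\xi=\frac v{e^u-1},\qquad C(\sigma)=\frac{\xi^{1-\sigma}}{1-\sigma}+\frac{v\,\xi^{-\sigma}}{\sigma u}.$$
For $\sigma=\frac12$ we have $u\approx2.518$, $v\approx1.558$, $\xi\approx0.1367$ and $C(\frac12)\approx4.088$. By the implicit function theorem, for small $h$ the equation
\begin{equation}\label{sigma}
h^{2\sigma-1}C(\sigma)=1
\end{equation}
has a unique solution $\sigma(h)$ near $\frac12$. It is larger than $\frac12$ and is a convergent power series in $1/H$.

\begin{theorem}\label{exact}
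We have $\rho_1(h)=\sigma(h)+O(\sqrt h)$. In particular,
$$\rho_1(h)=\frac12+\frac{\kappa}{\log(1/h)}+O\Big(\frac1{\log^2(1/h)}\Big),\qquad \kappa=\tfrac12\log C(\tfrac12)\approx0.704.$$
\end{theorem}

The lower bound in [MM18] comes from binary words in which the letters $1$ are far apart. In Sections \ref{families} and \ref{lower} we use instead the $\be$-shifts of R\'enyi and Parry, together with words in which the letters $1$ form clusters. The upper bound in [MM18] rests on a renormalization of words with $p_w(n)=n+1$ for small $n$, which is not available for $d>1$. In Section \ref{upper} we cut an arbitrary word at factors with no short period. Such markers are classical (see for instance [Kri82]). Section \ref{dzero} combines a variant of the renormalization of [MM18] with an extremal problem that can be solved exactly.

\section{Two families of infinite words}\label{families}

Let $\Sigma$ be a code, that is, a set of words whose products factor uniquely. Let $w(\Sigma)$ be the infinite word obtained by writing all finite products of elements of $\Sigma$ one after another. Then
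\begin{equation}\label{code}
\sum_{b\in\Sigma}e^{-\mu|b|}\ge1\quad\Longrightarrow\quad E(w(\Sigma))\ge\mu,
\end{equation}
because $\sum_np_{w(\Sigma)}(n)e^{-\mu n}$ then diverges.

The {\it gaps} of a binary word are the distances between successive occurrences of the letter $1$. Apart from $0^n$, there are exactly $(n-s_1-\dots-s_j)_+$ binary words of length $n$ with gap sequence $(s_1,\dots,s_j)$, for any $j\ge0$. We will also use the inequalities
\begin{equation}\label{elem}
\sum_{s\ge K}(n-s)_+\le\tfrac12\big(n-K+\tfrac12\big)_+^2,\qquad \tfrac12x_+^2\le\frac{2e^{\mu x}}{(e\mu)^2},
\end{equation}
valid for integers $n,K$, real $x$ and $\mu>0$.

Let $1<\be\le q$ and let $1=\sum_{i\ge1}t_i\be^{-i}$ be the quasi-greedy expansion of $1$. By Parry's theorem ([Par60], see also [Lot02, Chapter 7]), the factors of the greedy $\be$-expansions of the numbers in $[0,1)$ are exactly the prefixes of the products of words of the prefix code
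$$\Sigma_\be=\{t_1\dots t_{i-1}c:\ i\ge1,\ 0\le c<t_i\}.$$
Put $w_\be=w(\Sigma_\be)$. By (\ref{code}), $E(w_\be)\ge\log\be$. Part i) of the next lemma is R\'enyi's bound [Ren57].

\begin{lemma}\label{beta}
Put $\la=\log\be$, $R=\be/(\be-1)$, $p=p_{w_\be}$ and $V(n)=p(n)\be^{-n}$.

i) We have $V(n)\le1+\be^{-1}+\dots+\be^{-n}$.

\noindent
Suppose that $\be<2$, and let $K\ge1$ be the least integer with $\be^K>R-1$. Then:

ii) $R-1<1/\la<R-\frac12$ and $K+1>\la^{-1}\log R>(R-1)\log R$;

iii) $p(n)\le n+1+\sum_{s\ge K}(n-s)_+$ for $n\le2K$;

iv) $V(n)\le1+(R+1)/e$ for all $n$.
\end{lemma}

\begin{proof}
A factor of length $n$ is either $t_1\dots t_n$ or begins with a word of $\Sigma_\be$. Hence $p(n)=1+\sum_{i\le n}t_ip(n-i)$, and so
\begin{equation}\label{Vrec}
V(n)\le\be^{-n}+\max_{j<n}V(j).
\end{equation}
This gives i). Part ii) follows from $2\frac{\be-1}{\be+1}<\log\be<\be-1$ and $\be^{K+1}>\be(R-1)=R$.

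If a greedy expansion has two letters $1$ at distance $s$, then $\be^{-1}+\be^{-1-s}<1$, that is, $s\ge K$. So a factor of length at most $2K$ has at most one gap, and iii) follows.

For $j\le K$ we get $V(j)\le(j+1)\be^{-j}\le\be/(e\la)$. Moreover $\be/\la<R(R-\frac12)/(R-1)\le R+1$, since $R\ge2$. As $\sum_{i>K}\be^{-i}<1$, part iv) follows from (\ref{Vrec}).
\end{proof}

The words of the second family consist of clusters with at most $m$ short gaps, separated by long gaps.

\begin{lemma}\label{cluster}
Let $h\le\frac1{100}$. Let $m,r$ be positive integers and let $Q,\omega$ satisfy $\max\{r,4\}\le Q\le1/h$ and $0<\omega\le2/(m+1)$. Put
$$G=\frac{\log Q}h-\frac r2,\qquad \ve=h+\frac{(hr)^2}{24},$$
and suppose that $m=1$ or $hG\ge3$. Then $hG\ge1$, and there is a binary word $w$ such that
\begin{equation}\label{count}
p_w(n)\le n+1+\sum_{j=1}^mr^j(n-jG)_++0.56\,(m+1)\,\omega\,e^{hn}
\end{equation}
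for all $n$, where the last term can be omitted if $e^{hn}\le1/(\omega h^2)$. In particular $p_w(n)\le n+1$ for $n\le1/h$. Moreover $E(w)\ge\sigma h$ for every $\sigma>0$ such that
\begin{equation}\label{entropy}
\big(\omega h^2e^{-3h/2}\big)^\sigma\Big(1+\big(rQ^{-\sigma}e^{-\sigma\ve}\big)^m\Big)\ge\sigma h.
\end{equation}
\end{lemma}

\begin{proof}
We have $hG\ge\log Q-hQ/2\ge1$, as one sees by treating $Q\le50$ and $Q>50$ separately. Let $g$ and $K$ be the least integers such that
$$h\big(g+\tfrac{r-1}2\big)\ge\log Q+\tfrac{(hr)^2}{24},\qquad e^{-h(K-1/2)}\le\omega h^2.$$
Then $g\ge G$ and $h(g+r)<H+1<2H<hK$. Call the elements of $D=\{g,\dots,g+r-1\}$ {\it short}, and the integers $s\ge K$ {\it long}. Since $z\le\sinh z\le ze^{z^2/6}$ for $z\ge0$,
\begin{equation}\label{weights}
\sum_{s\in D}e^{-hs}=e^{-h(g+\frac{r-1}2)}\frac{\sinh(hr/2)}{\sinh(h/2)}\le\frac rQ\le1,\qquad \sum_{s\ge K}e^{-hs}\le\omega h.
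\end{equation}
Let $\Sigma$ be the code formed by the words $10^{s_0-1}10^{s_1-1}\dots10^{s_j-1}$, where $0\le j\le m$, $s_0$ is long and $s_1,\dots,s_j$ are short. Put $w=w(\Sigma)$.

By the minimality of $K$ and $g$, and by convexity of the exponential,
$$\sum_{s\ge K}e^{-\sigma hs}\ge\frac{(\omega h^2e^{-3h/2})^\sigma}{\sigma h},\qquad \sum_{s\in D}e^{-\sigma hs}\ge re^{-\sigma h(g+\frac{r-1}2)}\ge rQ^{-\sigma}e^{-\sigma\ve}.$$
So the assertion on $E(w)$ follows from (\ref{code}).

The factors with no long gap give all the terms of (\ref{count}) but the last. A factor with a long gap has length $n>K$, so $e^{hn}>1/(\omega h^2)$. Its gap sequence consists of four parts: at most $m$ short gaps; a long gap $s$; at most $m$ short gaps; and a possibly empty succession of groups, each made of a long gap and at most $m$ short gaps.

Let $T$ be the sum of the gaps other than $s$, and put $\psi(x)=\frac12x_+^2e^{-x}$. By (\ref{elem}), summation over $s$ gives at most
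$$\omega e^{hn}\,e^{-hT}\,\psi\big(h(n-T-K+\tfrac12)\big)$$
factors. Next we sum over the third part. By (\ref{weights}), for every real $x$,
$$\sum_{j=0}^m\ \sum_{s_1,\dots,s_j\in D}e^{-h(s_1+\dots+s_j)}\psi\big(x-h(s_1+\dots+s_j)\big)$$
is at most a weighted average, over $(s_1,\dots,s_m)\in D^m$, of the sums $\sum_{j=0}^m\psi(x-h(s_1+\dots+s_j))$. The function $\psi$ has maximum $2/e^2$ and decreases on $[2,\infty)$. So each of these sums is at most $4/e^2<0.545$ if $m=1$, and at most $2/e^2+\sum_{j\ge1}\psi(3j)<0.545$ if $hG\ge3$.

Finally, by (\ref{weights}), the first part contributes a factor at most $m+1$, and the fourth a factor at most $\sum_{i\ge0}((m+1)\omega h)^i\le1/0.98$. As $0.545/0.98<0.56$, we obtain (\ref{count}).
\end{proof}

\section{The entropy ratio exceeds $\frac d{d+1}$}\label{lower}

\begin{proposition}\label{weak}
If $e^{\tau h}\le q$, then $E_W(F_{d,h})\ge\tau h$.
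\end{proposition}

\begin{proof}
Put $F=F_{d,h}$ and $\be=e^{\tau h}$, and use the notation of Lemma \ref{beta}. We have $e^{hn}=\be^{n+n/d}$, and $F(n)$ is at least the geometric mean of $(n+1)^d$ and $e^{hn}$ with weights $1-\tau$ and $\tau$. Hence
\begin{equation}\label{Flower}
F(n)\ge\be^n\max\{\be^{n/d},(n+1)^\tau\}.
\end{equation}
In Cases 1 to 5 we show that $w_\be\in W(F)$. In Cases 6 and 7 we use Lemma \ref{cluster}. From Case 2 on we assume $\be<2$. Note that $\tau^{1/\tau}$ increases with $d$. It is less than $0.427$ for $d\le\frac32$ and less than $0.545$ for $d\le2$.

\medskip\noindent{\it Case 1: $\be\ge2$.}
By Lemma \ref{beta} i), $V(n)\le2-2^{-n}\le\min\{2^{2n/3},(n+1)^{3/5}\}$. We conclude by (\ref{Flower}), using the first bound if $d\le\frac32$ and the second if $d\ge\frac32$.

\medskip\noindent{\it Case 2: $d\ge2$ and $R\le e^{4d}$.}
For $n\le\max\{2K,3\}$ we have $p(n)\le(n+1)^2$. Let $n$ be larger. If $R\le4$, then $V(n)\le1+5/e<5^{2/3}\le(n+1)^\tau$. If $R\ge4$, then by Lemma \ref{beta} ii) and iv) it suffices to show that
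$$(R+4)/e\le\big(2(R-1)\log R\big)^\tau.$$
The logarithm of the left side minus that of the right side is convex in $\log R$, so we need only check the endpoints. For $R=4$ the left side is less than $3$ and the right side is more than $4$. For $R=e^{4d}$, after raising to the power $1+1/d$, it suffices that $1.01\,e^{3-1/d}\le8d$. This holds because $1.01\,e^{8/3}<16$ (for $d\le3$) and $1.01\,e^3<24$ (for $d\ge3$).

\medskip\noindent{\it Case 3: $d\le2$ and $R<4$.}
Here $\be>\frac43$, so $K\le4$. The inequality $\be^K(\be-1)>1$ and Lemma \ref{beta} iii) give the following table.
$$\begin{array}{c|cccc}
K&1&2&3&4\\ \hline
\text{lower bound for }\be^{3/2}&2&7/4&8/5&3/2\\
\text{upper bounds for }p(K),\dots,p(2K-1)&2&3,5&4,6,9&5,7,10,14
\end{array}$$
Thus $p(n)\le\be^{3n/2}\le F(n)$ for $K\le n<2K$, and for all $n\ge K$ by submultiplicativity. For $n<K$ we have $p(n)\le n+1$.

\medskip\noindent{\it Case 4: $d\le2$ and $4\le R\le201$.}
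For $n\le K$ we have $p(n)\le n+1$. For $n\ge2K$ we have $V(n)\le1+(R+1)/e\le R-1<\be^K\le\be^{n/d}$. So let $K<n<2K$. By Lemma \ref{beta} iii), (\ref{elem}) and $\be^{K+1}>R$, for every $\mu>0$,
\begin{equation}\label{middle}
p(n)\le n+1+\frac2{(e\mu)^2}\Big(\frac{\be^{3/2}}R\Big)^{\mu/\la}e^{\mu n}.
\end{equation}
Also $\la^{-2}<(R-\frac12)^2\le\frac{49}{48}R(R-1)$, whence $2/(e\la)^2\le0.277R^2/\be$.

Suppose that $d\le\frac32$, and take $\mu=\frac53\la\le h$. The function $(n+1)e^{-\mu n}$ decreases for $n\ge\la^{-1}\log R$, and $\log R\le\frac2e\sqrt R$. So
\begin{equation}\label{linear}
(n+1)e^{-5\la n/3}\le(R\log R+1)R^{-5/3}\le\tfrac2eR^{-1/6}+R^{-5/3}.
\end{equation}
Therefore
$$\frac{p(n)}{F(n)}\le\tfrac2eR^{-1/6}+R^{-5/3}+0.1\,\be^{3/2}R^{1/3}.$$

Suppose that $d\ge\frac32$, and take $\mu=\la$. Since $(\log R-1)/R\le e^{-2}<0.1\log4$, we have $n+1>(R-1)\log R+1\ge0.9R\log R$. Using $F(n)\ge(n+1)^{3/2}$ and $F(n)\ge(n+1)^{3/5}\be^n$, we get
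$$\frac{p(n)}{F(n)}\le(0.9R\log R)^{-1/2}+0.277\,\be^{1/2}R\,(0.9R\log R)^{-3/5}.$$

As $\be=(1-1/R)^{-1}$, every term of these two bounds is a log-convex function of $\log R$. Both bounds are less than $0.95$ at $R=4$ and at $R=201$, hence on the whole interval.

\medskip\noindent{\it Case 5: $d\le2$, $R>201$ and $h^{1-d}<4$.}
Here $h\le2\la<\frac1{100}$, so $d<\frac32$. As in Case 4, only $K<n<2K$ needs attention, and (\ref{middle}) and (\ref{linear}) remain valid. By (\ref{linear}), $n+1\le0.31\,e^{hn}$. Take $\mu=h$ in (\ref{middle}). Since $1/R<\la=\tau h$, the coefficient of $e^{hn}$ is at most
$$2e^{-2}e^{3h/2}\,\tau^{1/\tau}h^{(1-d)/d}<0.48 .$$
Hence $p(n)\le e^{hn}$.

\medskip\noindent{\it Case 6: $d\le2$, $R>201$ and $h^{1-d}\ge4$.}
Again $h<\frac1{100}$. Apply Lemma \ref{cluster} with $m=1$, $Q=h^{1-d}$ and $r=\lfloor Q\rfloor-1$. Take $\omega=0.46$ if $d\le\frac32$ and $\omega=0.59$ otherwise.

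Since $Q^\tau+r\ge2+r>Q$, we have $1+rQ^{-\tau}\ge Q^{1-\tau}$. So (\ref{entropy}) holds for $\sigma=\tau$ as soon as $\omega\ge e^{3h/2+\ve}\tau^{1/\tau}$. This is true because $e^{3h/2+\ve}<1.07$.

If $n>G$, then $(n+1)^{d-1}\ge Q\ge r+1$. Hence, for all $n$,
$$n+1+r(n-G)_+\le\min\{(n+1)^d,\,Q(n+1)\}.$$
It remains to consider $hn>X$, where $X=\log(1/(\omega h^2))$. If $d\le\frac32$, then
$$Q(n+1)e^{-hn}\le h^{-1/2}(X/h+1)\,\omega h^2=0.46\sqrt h\,(X+h)<0.46,$$
because $\sqrt h(X+h)$ increases on $(0,\frac1{100}]$ and is less than $1$ at $\frac1{100}$. So $p_w(n)\le(0.46+1.12\cdot0.46)e^{hn}\le F(n)$. If $d>\frac32$, then $h<\frac1{120}$ and $X>10$, so $Q(n+1)\le10^{-1/2}(n+1)^d$. Then $p_w(n)\le(0.32+1.12\cdot0.59)F(n)\le F(n)$.

\medskip\noindent{\it Case 7: $d\ge2$ and $R>e^{4d}$.}
Here $1/h>\frac23(e^{4d}-1)$, so $H>3.75\,d\ge7.5$. Put
\begin{equation}\label{param}
Y=dH/h,\qquad m=\lceil2(d-1)\rceil,\qquad Q=r=\lfloor Y^{(d-1)/m}\rfloor,
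\end{equation}
and $\omega=3/(8d)$. We have $m<2d-1\le3(d-1)$ and $Y^{1/3}\ge15^{1/3}e^{1.25d}\ge30\cdot2^{d-2}$. It follows that
$$r\ge29\cdot2^{d-2},\qquad m/r\le3/29,\qquad (hr)^2\le dHh\le15e^{-7.5}<0.01.$$
In particular $hG\ge\log29-0.05>3$, and Lemma \ref{cluster} applies. Also $r^m\ge Y^{d-1}e^{-m/r}$, so
$$mhG\ge(d-1)(H+\log15-0.15)-\tfrac3{29}\ge(d-1)H.$$

For $a>0$ we have $(n-a)_+\le n^d(d-1)^{d-1}d^{-d}a^{1-d}$. Apply this with $a=jG$. The resulting bound for $r^j(n-jG)_+$ is at most $n^d/d$ when $j=m$, and it is multiplied by at most $2^{d-1}/r$ when $j$ is replaced by $j-1\ge1$. Therefore
\begin{equation}\label{poly}
\sum_{j=1}^mr^j(n-jG)_+\le\frac{n^d}{d\,(1-2^{d-1}/r)}.
\end{equation}
This is less than $0.54\,n^d$. The last term of (\ref{count}) is at most $0.42\,e^{hn}$, and $n+1\le0.01(n+1)^d$ for $n>1/h$. Hence $w\in W(F)$.

Raising (\ref{entropy}) to the power $d+1$, we see that it holds for $\sigma=\tau$ if
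$$\tau^{-(d+1)}\omega^d(dH)^{d-1}\exp\big(-\tfrac32dh-md\ve-\tfrac mr\big)\ge1.$$
Now $\tau^{-(d+1)}\ge e$ and $\frac32dh+md\ve\le(\frac32d+2d^2+\frac5{16}d^4)e^{-3.75d}<0.01$. So the left side is at least
$$e^{0.88}\cdot\frac3{8d}\Big(\frac{3H}8\Big)^{d-1}\ge\frac{0.9\cdot2.8^{\,d-1}}d>1.\qedhere$$
\end{proof}

\begin{theorem}\label{strict}
If $0<h\le\log q$, then $E_W(F_{d,h})>\tau h$. Consequently $\rho(f)>d/(d+1)$ for every $f$ satisfying $(\sC_d^*)$.
\end{theorem}

\begin{proof}
We may assume $E_W(F_{d,h})<h$. By (\ref{var}) there is $n_0$ with $M=|\sL_{n_0}(F_{d,h})|<e^{hn_0}$. Choose $n_1$ such that $M^{\lceil n/n_0\rceil}\le e^{hn}$ for $n\ge n_1$.

As $h'$ decreases to $h$, the compact shift-invariant sets $W(F_{d,h'})$ decrease to $W(F_{d,h})$. So $\sL_{n_0}(F_{d,h'})=\sL_{n_0}(F_{d,h})$ for $h'>h$ close to $h$. Every $w\in W(F_{d,h'})$ then satisfies $p_w(n)\le e^{hn}$ for $n\ge n_1$. For $h'$ close enough to $h$, the functions $F_{d,h'}$ and $F_{d,h}$ also have the same integer part at each $n<n_1$. Thus $W(F_{d,h'})=W(F_{d,h})$, and Proposition \ref{weak} gives $E_W(F_{d,h})\ge\tau h'>\tau h$.
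\end{proof}

\section{The constant $\frac d{d+1}$ is best possible}\label{upper}

In this section $d$ is fixed and $h$ is small. Put
$$\ell=\Big\lceil\frac1h\Big\rceil,\qquad \Lambda=\Big\lceil\frac H{2dh}\Big\rceil,\qquad t=\Big\lceil\frac dh\log\frac{2dH}h\Big\rceil,$$
and $\Delta=(d+1)H+(d-1)\log H$. Then $F_{d,h}(n)=e^{hn}$ for $n\ge t$.

Call a word of length $2\ell$ {\it periodic} if it has a period at most $\ell$, and {\it aperiodic} otherwise. Given $w\in A^\N$, a {\it marker} is a factor $U$ of $w$ of length $2\ell+\Lambda$ whose suffix of length $2\ell$ is aperiodic. It is {\it isolated} if the factors of length $2\ell$ at all its other positions are periodic. Let $e_U(n)$ be the number of $x\in A^n$ with $Ux\in L(w)$. This number does not decrease with $n$.

\begin{lemma}\label{markers}
i) For any word $y$ of length $2\ell-1$, at most one letter $a$ makes $ya$ periodic.

ii) For any marker $U$, we have $e_U(n)\le p_w(n+3\ell)/\ell$.

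iii) If $U$ is isolated, then $e_U(n)\le p_w(n+2\ell+\Lambda)/\Lambda$.
\end{lemma}

\begin{proof}
i) Suppose that $ya$ and $yb$ have periods $i,j\le\ell$. As $|y|\ge i+j-1$, the theorem of Fine and Wilf [FW65] shows that $y$ has period $\gcd(i,j)$. The letters $a$ and $b$ are those of $y$ at positions $2\ell-i$ and $2\ell-j$, so they are equal.

ii) For $0\le i<\ell$ and $x$ counted by $e_U(n)$, take the suffix of $U$ of length $2\ell+i$, append $x$, and extend on the right to a factor of $w$ of length $n+3\ell$. An aperiodic word cannot occur at two positions less than $\ell$ apart. So this factor determines $i$, and then $x$.

iii) Do the same with $0\le i<\Lambda$ and total length $n+2\ell+\Lambda$. Now $i$ is determined by the position of the first aperiodic factor.
\end{proof}

\begin{theorem}\label{upperbound}
There is $c=c(d,q)$ such that, for $h$ small enough, every $w\in A^\N$ with $p_w(n)\le e^{hn}$ for all $n\ge t$ satisfies
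$$E(w)\le\Big(1-\frac{H-c}\Delta\Big)h.$$
\end{theorem}

\begin{proof}
Put $\sigma=1-(H-c)/\Delta$, $\mu=\sigma h$ and $N=t-\Lambda$. For fixed $c$ we have $\sigma\to\tau$, so the implied constants below do not depend on $c$ once $h$ is small in terms of $c$.

For a marker $U$, consider the words $x$ such that $|x|\ge N$, $Ux\in L(w)$ and $Ux$ ends with a marker. Let $X(U)$ be the set of those with no proper prefix of the same kind. For $x\in X(U)$, let $U_x$ be the marker that ends $Ux$. If $|x|\ge t$, then $U_x$ is isolated. Put $\theta(U)=1$ if $U$ is isolated and $\theta(U)=H$ otherwise.

No word of $X(U)$ is a prefix of another, so Lemma \ref{markers} ii) gives
\begin{equation}\label{X1}
|\{x\in X(U):|x|\le n\}|\le e_U(n)\ll he^{hn}\qquad(n\ge t).
\end{equation}
By Lemma \ref{markers} i), a word of $X(U)$ is determined by its length, its first $N$ letters and its last letter. So parts ii) and iii) give, for every $n$,
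\begin{equation}\label{X2}
|\{x\in X(U):|x|=n\}|\le q\,e_U(N)\ll\theta(U)\,\frac hH\,e^{ht}.
\end{equation}
Let $J=\lceil h^{-1}\log\frac1{hH}\rceil$ and $Z=he^{(h-\mu)(t+J)}$. Since $h(t+J)=\Delta+O(1)$, we have $Z\asymp e^{-c}$. We split $\sum_{x\in X(U)}e^{-\mu|x|}\theta(U_x)$ into three parts.

-- By (\ref{X1}), the words with $|x|<t$ contribute
$$\ll Hhe^{ht-\mu N}\ll Z\,H^{2-\sigma}h^{1-\sigma-\sigma/(2d)}\ll Z,$$
because the exponent of $h$ tends to $1/(2d+2)>0$.

-- Group the words with $t\le|x|<t+J$ according to intervals of $\ell$ consecutive lengths. By (\ref{X1}) they contribute
$$\ll\sum_{0\le j<J/\ell}he^{(h-\mu)(t+j\ell)}\ll Z.$$

-- By (\ref{X2}), the words with $|x|\ge t+J$ contribute
$$\ll\theta(U)\,H^{-1}e^{ht-\mu(t+J)}\ll\theta(U)Z.$$
Hence, if $c$ is large enough, every marker $U$ satisfies
\begin{equation}\label{kraft}
\sum_{x\in X(U)}e^{-\mu|x|}\theta(U_x)\le\tfrac12\theta(U).
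\end{equation}

A factor of $w$ that contains a marker can be written $y_0x_1\dots x_jy_1$ as follows. The word $y_0$ is its shortest prefix ending with a marker $U_0$. Then $x_i\in X(U_{i-1})$ and $U_i=(U_{i-1})_{x_i}$, and $y_1$ has no prefix in $X(U_j)$. By Lemma \ref{markers} i), the number of possible $y_0$ of a given length is bounded independently of that length. The same holds for $y_1$ once $U_j$ is given, and for the factors containing no marker. By (\ref{kraft}), for given $U_0$ and $j$, the sum of $e^{-\mu|x_1\dots x_j|}$ is at most $2^{-j}H$. Thus $\sum_np_w(n)e^{-\mu n}$ converges, and $E(w)\le\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The assertion is equivalent to $\rho_d(h)=1-H/\Delta+O(1/H)$. The upper bound is Theorem \ref{upperbound}, and for $d=1$ the lower bound is Theorem \ref{strict}.

Let $d>1$. Apply Lemma \ref{cluster} with the parameters (\ref{param}) and $\omega=(1-1/d)/(m+1)$. As $h\to0$ we have $r\to\infty$, $hr\to0$ and $r^m\sim Y^{d-1}$. So for small $h$ the lemma applies and $mhG\ge(d-1)H$, which gives (\ref{poly}) as before. For $n>1/h$, (\ref{count}) yields
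$$p_w(n)\le\Big(\frac1d+0.56\Big(1-\frac1d\Big)+o(1)\Big)F_{d,h}(n).$$
Hence $w\in W(F_{d,h})$. For $0<\sigma<1$, the quotient of the left side of (\ref{entropy}) by its right side is
$$\gg h^{2\sigma-1}(H/h)^{(d-1)(1-\sigma)}=he^{(1-\sigma)\Delta}.$$
So (\ref{entropy}) holds for $\sigma=1-(H+c')/\Delta$, with $c'$ a large constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{strict}, it remains to show that each $\alpha\in(\tau,1]$ is a value of $\rho$. By Theorem \ref{second} there is a small $h_1$ with $\rho_d(h_1)<\alpha$. Take $w\in W(F_{d,h_1})$ with $h_0=E(w)>0$. For $h_0\le h\le h_1$, the function $f_h=\max\{F_{d,h},p_w\}$ satisfies $(\sC_d^*)$, and $E_0(f_h)=h$.

The function $\Phi(h)=E_W(f_h)$ is non-decreasing, with $\Phi(h_0)\ge\alpha h_0$ and $\Phi(h_1)<\alpha h_1$. Let $h^*$ be the supremum of the $h\in[h_0,h_1]$ such that $\Phi(h)\ge\alpha h$. By monotonicity $\Phi(h^*)\ge\alpha h^*$, so $h^*<h_1$. Also $\Phi(h^*)\le\Phi(h)<\alpha h$ for $h>h^*$. Hence $\rho(f_{h^*})=\alpha$.
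\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the upper bound, apply Theorem \ref{upperbound} with any exponent $d'>d$. Its hypothesis holds for small $h$, since then $\varphi(n)\le(n+1)^{d'}$ for $n\ge t$.

For $d=1$ the lower bound is Theorem \ref{strict}. Otherwise let $1<d'<d$. The word of $W(F_{d',h})$ used in the proof of Theorem \ref{second} satisfies $p_w(n)\le n+1$ for $n\le1/h$. For small $h$ we have $\varphi(n)\ge(n+1)^{d'}$ when $n>1/h$. So $p_w(n)\le\max\{\varphi(n),e^{hn}\}$ for all $n$, and we let $d'$ tend to $d$.
\end{proof}

\section{The least entropy ratio for $d=1$}\label{dzero}

We first solve a continuous extremal problem. In this section $\sigma$ stays in a small fixed neighbourhood of $\frac12$. With $u,v,\xi$ as in Section 2, put
$$x_1=\log\xi,\qquad x_3=x_1+u,\qquad x_2=x_3-v.$$
For $\sigma=\frac12$ we have $e^{x_2}\approx0.357$ and $e^{x_3}\approx1.695$, so we may assume $x_1<x_2<0<x_3$. Define
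$$\chi(y)=\begin{cases}e^y&(y\le x_1),\\0&(x_1<y<x_2),\\1&(y\ge x_2),\end{cases}\qquad\quad P(x)=\int_\R(x-y)_+\chi(y)\,dy.$$
Then $0\le\chi\le1$. Since $e^{-\sigma x_2}=\xi^{-\sigma}v/u$, we have $\int e^{-\sigma y}\chi(y)\,dy=C(\sigma)$. After rescaling, $\chi$ will be the density of the set of gaps of a nearly extremal word.

\begin{lemma}\label{LP}
i) We have $P(x)\le e^x$ for all $x$, with equality if $x\le x_1$ or $x=x_3$.

ii) Let $\mathcal Y$ be a subset of an arithmetic progression of difference $\eta>0$, and let $B\ge1$. If $\eta\sum_{y\in\mathcal Y}(x-y)_+\le Be^x$ for all $x\le x_3$, then
$$\eta\sum_{y\in\mathcal Y}e^{-\sigma y}\le B\,C(\sigma)+O(\eta).$$
\end{lemma}

\begin{proof}
i) For $x\le x_1$ we have $P(x)=e^x$. For $x\ge x_1$ we have $P(x)=\xi(1+x-x_1)+\frac12(x-x_2)_+^2$. The function $e^x-P(x)$ and its derivative vanish at $x_1$. They also vanish at $x_3$, because $\xi(e^u-1)=v$ and $\xi(e^u-1-u)=v^2/2$. This function is convex on $[x_1,x_2]$ and on $[0,\infty)$, hence non-negative there. It is concave on $[x_2,0]$, hence non-negative there too.

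ii) The affine function $y\mapsto\xi^{-\sigma}(x_3-y)/u$ agrees with $e^{-\sigma y}$ at $x_1$ and at $x_2$. Put $\phi_1(y)=e^{-\sigma y}$ for $y\le x_1$, and $\phi_1(y)=\xi^{-\sigma}(x_3-y)_+/u$ for $y\ge x_1$. Put $\phi_2(y)=e^{-\sigma y}-\phi_1(y)$ for $y\ge x_2$, and $\phi_2(y)=0$ otherwise. By convexity of the exponential, $\phi_1$ is convex, $\phi_2\ge0$, and
$$e^{-\sigma y}\le\phi_1(y)+\phi_2(y),$$
with equality wherever $\chi(y)>0$.

We have $\phi_1(y)=\int(x-y)_+\,d\nu(x)$, where $\nu=\phi_1''$ is a positive measure carried by $(-\infty,x_1]\cup\{x_3\}$. By the hypothesis and by i),
$$\eta\sum_{y\in\mathcal Y}\phi_1(y)\le B\int e^x\,d\nu=B\int P\,d\nu=B\int\phi_1\chi.$$
The function $\phi_2$ has uniformly bounded variation, and $\chi=1$ on its support. So $\eta\sum_{y\in\mathcal Y}\phi_2(y)\le\int\phi_2\chi+O(\eta)$. Adding the two estimates proves ii).
\end{proof}

From now on $h$ is small and $\sigma=\sigma(h)$. Let $k$ be the least positive integer with $e^{hk}\ge k+1$. Then $F_{1,h}(n)=n+1$ for $n<k$ and $F_{1,h}(n)=e^{hn}$ for $n\ge k$, and
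$$hk=H+\log H+o(1).$$
The next two propositions prove Theorem \ref{exact}. The expansion stated there follows from $\sigma=\frac12+\log C(\sigma)/(2H)$.

\begin{proposition}
We have $\rho_1(h)\ge\sigma-\sqrt h$.
\end{proposition}

\begin{proof}
Put $M(s)=\int_{-\infty}^s\chi(hs'-2H)\,ds'$. Then $M(s)=he^{hs}$ for $s\le k$, so $M(k)\ge1$. Also $\int_{-\infty}^nM=h^{-2}P(hn-2H)$. Since $0\le M'\le1$, there is a set $S$ of integers larger than $k$ whose counting function $N_S(s)=|S\cap[1,s]|$ equals $\lfloor M(s)-M(k)\rfloor$ at every integer $s\ge k$. For real $s\ge k$,
\begin{equation}\label{NS}
M(s)-M(k)-2\le N_S(s)\le M(s)-M(k).
\end{equation}
Let $w=w(\{10^{s-1}:s\in S\})$. We show that $w\in W(F_{1,h})$.

For $n\le k$ we have $p_w(n)\le n+1$. For $n\ge k$, the number of factors of length $n$ with at most one gap is at most
\begin{align*}
n+1+\int_k^nN_S&\le n+1+h^{-2}P(hn-2H)-e^{hk}-(n-k)M(k)\\
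&\le h^{-2}P(hn-2H).
\end{align*}
By Lemma \ref{LP} i), this is at most $e^{hn}$.

Factors with two or more gaps exist only if $n>2k$. In that range $hn-2H\ge2\log H+o(1)$, and $P$ grows quadratically, so $h^{-2}P(hn-2H)\le\frac12e^{hn}$. By (\ref{NS}) and integration by parts,
$$\gamma:=\sum_{s\in S}e^{-hs}\le h\int_{hk-2H}^\infty\chi(y)e^{-y}\,dy\ll hH.$$
Since $x_+\le e^{hx}/h$, the number of factors with two or more gaps is at most $h^{-1}e^{hn}\sum_{j\ge2}\gamma^j\ll hH^2e^{hn}$. Thus $w\in W(F_{1,h})$.

By (\ref{NS}), (\ref{sigma}) and $\sigma>\frac12$,
\begin{align*}
\sum_{s\in S}e^{-\sigma hs}&\ge\int_k^\infty M'(s)e^{-\sigma hs}\,ds-2e^{-\sigma hk}\\
&=h^{2\sigma-1}C(\sigma)-\frac{he^{(1-\sigma)hk}}{1-\sigma}-2e^{-\sigma hk}=1-O(\sqrt{hH}).
\end{align*}
Replacing $\sigma$ by $\sigma-\sqrt h$ multiplies every term on the left by at least $1+H\sqrt h$, so the sum becomes at least $1$. We conclude by (\ref{code}).
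\end{proof}

\begin{proposition}
We have $\rho_1(h)\le\sigma+O(h)$.
\end{proposition}

\begin{proof}
Let $w\in W(F_{1,h})$. We may assume $E(w)\ge h/2$. Then $w$ is not ultimately periodic, and $p_w(n)=n+1$ for $n<k$.

We begin with a renormalization similar to that of [MM18, Section 3]. Since $p_w(k-1)-p_w(k-2)=1$, exactly one factor $z$ of length $k-2$ has two right extensions, and all the others have one. Each extension of $z$ occurs infinitely often, and forces the following letters until $z$ occurs again. So there are two words $a,b$ with different first letters such that $za$ and $zb$ end with $z$, and a tail of $w$ consists of $z$ followed by a product of words $a$ and $b$. No factor of length $k-2$ is repeated between two consecutive occurrences of $z$, as $w$ would then be ultimately periodic. So we may assume
$$\ell:=|a|\le|b|\le k-1.$$
From $E(w)\le(\log2)/\ell$ we get $\ell\le2/h$.

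Define $w'_i=1$ if $w_i\ne w_{i-\ell}$, and $w'_i=0$ otherwise. Every $a$ or $b$ of the product is preceded by $z$, and $za$ has period $\ell$. So $w'$ vanishes on each $a$, and shows the same pattern on each $b$, beginning with $1$. Since $zb$ ends with $z$, which has period $\ell$, the word $w'$ vanishes on the last $k-2-\ell$ positions of $zb$. Consequently $|b|\ge s_0:=k-1-\ell$, and the pattern on $b$ is $\zeta0\dots0$, where the word $\zeta$ begins and ends with $1$ and $|\zeta|\le\ell+1$.

Write a tail of $w$ as a product of blocks $ba^j$. Let $S$ be the set of the lengths of these blocks, the first block excepted. Then $S\subset|b|+\ell\N$. The number of factors of $baaa\dots$ of any given length is bounded, and a block is determined by its length. Hence
\begin{equation}\label{Sentropy}
\sum_{s\in S}e^{-\mu s}<1\quad\Longrightarrow\quad E(w)\le\mu.
\end{equation}

Let $n\le2s_0-\ell$ be an integer. For $s\in S$ and $0\le i<n-s$, consider the factor of $w'$ of length $n+\ell$ that starts $i$ positions before a block of length $s$. It contains two whole copies of $\zeta$, at positions $i$ and $i+s$. It contains no other letter $1$, because $i-s_0+\ell<0$ and $i+s+s_0\ge n+\ell$. These factors are therefore distinct, and each is determined by a factor of $w$ of length $n+2\ell$. If there is at least one of them, then $n+2\ell\ge k$. So
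$$\sum_{s\in S}(n-s)_+\le e^{h(n+2\ell)}.$$
Rounding up, we get $\sum_{s\in S}(n-s)_+\le e^{h(n+3\ell)}$ for all real $n\le2s_0-\ell-1$. This range includes all $n\le(2H+x_3)/h$, since $h(2s_0-\ell-1)\ge2H+2\log H-7$.

Put $y_s=hs-2H+\log\ell$ and $\eta=h\ell$. For $x=hn-2H+\log\ell\le x_3$, we obtain
$$\eta\sum_{s\in S}(x-y_s)_+=\ell h^2\sum_{s\in S}(n-s)_+\le e^{3h\ell}e^x.$$
Lemma \ref{LP} ii) and (\ref{sigma}) now give, with an absolute constant $c$,
$$\sum_{s\in S}e^{-\sigma hs}=\ell^{\sigma-1}h^{2\sigma-1}\,\eta\sum_{s\in S}e^{-\sigma y_s}\le\ell^{\sigma-1}e^{ch\ell}.$$
The logarithm of the right side is convex in $\ell$. It equals $ch$ at $\ell=1$ and is negative at $\ell=2/h$. So the sum is at most $e^{ch}$. Since $hs>1$ for all $s\in S$, the sum becomes smaller than $1$ when $\sigma$ is replaced by $\sigma+ch$. By (\ref{Sentropy}), $E(w)\le(\sigma+ch)h$.
\end{proof}

\end{document}
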